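\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{\textbf{Inhomogeneous Foliations by Tori}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Many theorems on isometric torus actions use only the way in which the orbits fit
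together. It is therefore natural to ask whether a decomposition of a manifold into
equidistant tori has to come from an action.

A \textit{singular Riemannian foliation} of a complete Riemannian manifold $M$ is a
partition into connected submanifolds, the \textit{leaves}, whose tangent spaces are
spanned by smooth vector fields, and such that a geodesic orthogonal to one leaf is
orthogonal to every leaf it meets. It is \textit{homogeneous} if the leaves are the
orbits of an isometric action. It is \textit{polar} if every point lies on a
\textit{section}, i.e., a complete immersed submanifold of complementary dimension that
meets all leaves, always orthogonally. Following Galaz-Garc\'ia and Radeschi
\cite{GGR}, we call it an \textit{A-foliation} if its leaves are closed and aspherical.

On a closed simply-connected manifold the regular leaves of an A-foliation are
homeomorphic to tori \cite{GGR}. The same paper raises the question of when such a
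foliation is homogeneous, and shows that it always is if the leaves have dimension one
or codimension one. In codimension two the leaf space is a polygon with a circle, or
\textit{weight}, attached to each side, just as for a torus action. A polar action on a
simply-connected manifold is determined by such data \cite{GZ}. Corro \cite{Corro}
asks whether polar A-foliations are likewise determined by their leaf space and the
infinitesimal information along the singular strata.

The diffeomorphism groups of the leaves have entered related problems. Ge \cite{Ge}
classifies codimension one foliations by means of mapping class groups, and Farrell and
Wu \cite{FW} construct bundles of exotic tori with finite fundamental group, in
codimension four. Inhomogeneous polar foliations are built from weighted chambers in
\cite{MC}, starting from inhomogeneous infinitesimal data.

\smallskip
In this paper we answer Corro's question in the negative, on simply-connected
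manifolds and in every codimension greater than one. We also determine which closed
simply-connected manifolds of dimension at least $8$ carry an A-foliation of
codimension two. Our polar foliations come from the following construction.

\smallskip
\noindent\textbf{Main Example.}
Let $N^{n+2}$ be the $\T^n$-manifold whose orbit space is a polygon with weights
$e_1,e_2,e_1,e_3,e_4,\dots,e_n$, where the $e_i$ form a basis of $\ZZ^n$. An arc
joining the two sides of weight $e_1$ lifts to a hypersurface $\T^{n-1}\times\Sph^2$.
Cut $N$ along it and glue back by $\varphi\times\id$, for a diffeomorphism $\varphi$ of
$\T^{n-1}$. The orbits match, and they form a polar foliation of the new manifold. If
$\varphi$ is smoothly pseudo-isotopic to the identity, then neither the manifold nor
the weighted leaf space has changed. We will see that the foliation nevertheless
retains information on the isotopy class of $\varphi$.

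\begin{THM}\label{THM polar}
Let $q=2$ and $n\geq 7$, or $q\geq 3$ and $n\geq 8$. There is a closed
simply-connected manifold $M^{n+q}$ with an effective polar $\T^n$-action, and there
are infinitely many polar A-foliations of $M$, each with its own metric, such that:
\begin{enumerate}
\item[a)] The leaf space of each of them is isometric to $M/\T^n$. The isometry
preserves the weights, and near every leaf it lifts to a foliated diffeomorphism of
saturated neighborhoods;
\item[b)] No two of them are foliated homeomorphic;
\item[c)] None of them is the orbit decomposition of a continuous action of a compact
connected Lie group.
\end{enumerate}
For $q=2$ one may take any closed simply-connected $(n+2)$-manifold with an effective
smooth $\T^n$-action in which two sides of the orbit space have the same isotropy group.
\end{THM}

By (a), all leaves are standard tori and all infinitesimal foliations are homogeneous.
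The failure of homogeneity is thus purely global. For the underlying manifolds we have
the following classification.

\begin{THM}\label{THM classification}
Let $n\geq 6$. A closed simply-connected smooth $(n+2)$-manifold admits an A-foliation
of codimension two if and only if it is homeomorphic to a manifold with an effective
smooth $\T^n$-action.
\end{THM}

Homeomorphism cannot be replaced here by diffeomorphism.

\begin{cor*}
The following closed simply-connected manifolds carry an A-foliation of codimension
two, but no smooth torus action of cohomogeneity two:
\begin{enumerate}
\item[a)] The sum $\#_5(\Sph^3\times\Sph^4)\,\#\,\Sigma^7$, where $\Sigma^7$ is the
boundary of the $E_8$ plumbing;
\item[b)] In each dimension $8k+1$ and $8k+2$, $k\geq1$, a spin manifold that admits no
metric of positive scalar curvature.
\end{enumerate}
\end{cor*}

These results contradict two statements of \cite{Corro}, namely that A-foliations of
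codimension two on closed simply-connected manifolds are always homogeneous, and that
their weights determine them up to foliated homeomorphism. What remains true in high
dimensions is that the weights determine the homeomorphism type of the manifold; see
Proposition~\ref{prop homeo}. We use no result from \cite{Corro}. We do not decide
whether inhomogeneous examples exist with leaves of dimension two, three or four.

\smallskip
Section~\ref{sec prelim} collects the facts we need on torus actions, A-foliations and
the topology of tori. In Section~\ref{sec examples} we construct the polar foliations,
and in Section~\ref{sec invariant} we tell them apart, which proves
Theorem~\ref{THM polar}. Section~\ref{sec classification} contains the proof of
Theorem~\ref{THM classification}, and the last section that of the Corollary.

\section{Preliminaries on foliations by tori}\label{sec prelim}

We begin with the homogeneous models. Let $\T=\T^n$, $n\geq5$, act smoothly and
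effectively on a closed simply-connected manifold $N^{n+2}$. The orbit space is a
polygon $P$ with $k\geq n$ sides. The action is free over the interior, and the isotropy
group over the $i$-th side is a circle with primitive generator $v_i\in\ZZ^n$, the
weight. Consecutive weights form a basis of a direct summand of rank two, and together
the weights generate $\ZZ^n$. These data determine the action up to equivariant
diffeomorphism. They are a special case of Coxeter polar data; see \cite{KMP,Oh,GZ} and
the account in \cite{Gozzi}.

Conversely, such data are realized as follows (see \cite{BP}). Take $P$ convex and embed
it in $\RR^k_{\geq0}$ by the affine functions defining its sides. Then
\begin{equation}\label{eq model}
N=Z_P/K,\qquad Z_P=\{z\in\CC^k \mid (|z_1|^2,\dots,|z_k|^2)\in P\},
\end{equation}
where $K$ is the kernel of the homomorphism $\T^k\to\T$ given by the weights. The
manifold $Z_P$ is $2$-connected and $K$ is a torus acting freely, so that $b_2(N)=k-n$.
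Topologically, $N$ is obtained from $P\times\T$ by collapsing the isotropy groups.
Complex conjugation induces a smooth involution of $N$, which extends the action to
$\T\rtimes\ZZ_2$.

\smallskip
Now let $M^{n+2}$ be closed and simply-connected, with an A-foliation of codimension two
and leaf projection $\pi\colon M\to P$. By \cite[Corollary B and Theorem E]{GGR}, the
leaf space $P$ is a right-angled polygon with smooth interior, and a regular leaf $L$ has
fundamental group $\Lambda\cong\ZZ^n$. In particular, $\pi$ is a fiber bundle over the
interior. Moreover, the foot-point projection from $L$ to a nearby leaf $L'$ has fiber
$\Sph^1$ if $L'$ lies over an open side, and fiber $\T^2$ if it lies over a vertex.

\begin{lem}\label{lem local}
A leaf $L'$ over an open side, respectively over a vertex, has a saturated neighborhood
foliated diffeomorphic to $L'\times\RR\times\CC$, respectively to $L'\times\CC\times\CC$.
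Here $L'$ is a single leaf, $\RR$ is foliated by points and $\CC$ by concentric circles.
The group $\pi_1(L')$ is free abelian.
\end{lem}

\begin{proof}
The infinitesimal foliation of the unit normal sphere has codimension one, with regular
leaves $\Sph^1$ or $\T^2$. It therefore consists of the parallels of $\Sph^2$ or of the
Clifford tori of $\Sph^3$. By the slice theorem \cite{MR}, a tube around $L'$ is
foliated diffeomorphic to the normal bundle, whose structure group preserves the
infinitesimal foliation. The fibers of $L\to L'$ are connected, so this group preserves
each infinitesimal leaf. Hence it lies in $\Or(2)^c$, with $c=1$ or $2$, and $L$ is the
associated $\T^c$-bundle.

Since $L'$ is aspherical, we get an exact sequence
$0\to\ZZ^c\to\Lambda\to\pi_1(L')\to0$ with $\pi_1(L')$ torsion-free. The extension is
thus central and split. This says that the $c$ plane bundles are orientable and have
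zero Euler class, so they are trivial.
\end{proof}

The weight of the $i$-th side is a generator $v_i$ of the kernel of
$\Lambda\to\pi_1(L')$. By the lemma, consecutive weights form a basis of a direct
summand. They generate $\Lambda$ by van Kampen's theorem, since $M$ is simply-connected.
In higher codimension, weights are defined in the same way from the leaves of dimension
$n-1$.

\smallskip
We turn to the topology of tori. The first result is their topological rigidity.

\begin{thm}[{\cite[Essay V, Appendix C]{KS}}]\label{thm rigidity}
Let $X$ be a compact topological manifold of dimension $r+j\geq5$. A homotopy
equivalence $X\to\T^r\times\DD^j$ which restricts to a homeomorphism of the boundaries is
homotopic, relative to the boundary, to a homeomorphism.
\end{thm}

Recall that a \textit{pseudo-isotopy} from the identity to an automorphism $\varphi$ of
$X$ is an automorphism of $X\times[0,1]$ which equals the identity at one end and
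$\varphi$ at the other.

\begin{thm}[{\cite[\S4]{Hatcher}, \cite{HS}; see also \cite{BKKT}}]\label{thm Hatcher}
For $m\geq6$, the isotopy classes of homeomorphisms of $\T^m$ homotopic to the identity
form a $\ZZ_2$-vector space with basis $(\ZZ^m-\{0\})/\pm1$. The basis element $\pm g$
is the end of a smooth pseudo-isotopy with Hatcher--Wagoner invariant
$g\in \mathrm{Wh}_1^+(\ZZ^m;\ZZ_2)$.
\end{thm}

The Hatcher--Wagoner invariant is natural under codimension zero embeddings, and all its
values are realized on $\Sph^1\times\DD^{m-1}$; see \cite{HW}. Hence, given a splitting
$\T^m=\Sph^1\times\T^{m-1}$, the multiples of the first circle span a subgroup
\begin{equation}\label{eq Omega}
\Omega\subset\pi_0\Homeo(\T^m)
\end{equation}
with the following properties. It is infinite and has exponent two. Each of its elements
is represented by a diffeomorphism which is supported in $\Sph^1\times\DD^{m-1}$ and is
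smoothly pseudo-isotopic to the identity.

Finally, we need smoothing theory. Two smooth structures on $X$ are \textit{concordant}
if they are the ends of a smooth structure on $X\times[0,1]$.

\begin{thm}[{\cite[Essay I, \S\S4--5, and Essay IV, \S10]{KS}}]\label{thm smoothing}
Let $X$ be a manifold without boundary of dimension at least $5$, and let $C\subset X$
be closed.
\begin{enumerate}
\item[a)] Concordant structures are diffeomorphic. A concordance starting at the
restriction of a structure $\Theta$ to a neighborhood of $C$ agrees, near $C$, with a
concordance on all of $X$ starting at $\Theta$.
\item[b)] If $X$ is smooth, then concordance classes correspond to $[X,\Top/\Or]$,
compatibly with restriction to open subsets.
\item[c)] A structure on $X\times\RR^j$ which is a product over a neighborhood of $C$ is
concordant, relative to $C\times\RR^j$, to the product of a structure on $X$ with the
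standard $\RR^j$.
\end{enumerate}
\end{thm}

Let $F$ be a closed topological manifold. A smooth structure on $F\times\RR^j$ is
\textit{sliced} over an open subset of $\RR^j$ if the projection is a smooth submersion
over this set.

\begin{lem}\label{lem sliced}
Let $m=\dim F\geq5$ and $j\leq2$. A smooth structure on $F\times\RR^j$ which is sliced
outside a compact set is concordant, with compact support, to one which is sliced
everywhere.
\end{lem}

\begin{proof}
We work relative to the complement of a large disc $\DD^j$. Concordance classes
correspond to homotopy classes of lifts of the stable tangent microbundle from $B\Top$ to
$B\Or$. Sliced structures correspond to lifts of the vertical tangent microbundle from
$B\Top(m)$ to $B\Or(m)$, and forgetting the slicing amounts to stabilization. For
$m\geq5$ the map $\Top(m)/\Or(m)\to\Top/\Or$ is $(m+2)$-connected. These facts are in
\cite[Essays IV and V]{KS} and \cite{BL}; the last degree of connectivity is Cerf's
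theorem \cite{Cerf}. Since $F\times\DD^j$ has dimension at most $m+2$, every stable lift
comes, relative to the boundary, from a lift to $B\Or(m)$.
\end{proof}

\section{Examples of polar foliations}\label{sec examples}

Let $n\geq7$ and $m=n-1$. Let $N$ be as in \eqref{eq model}, and assume that two sides
$e\neq e'$ of $P$ have the same isotropy circle $S$. Write $\T=\T^m\times S$, and let
$S_0,S_1\subset\T^m=\T/S$ be the images of the isotropy circles of the two sides adjacent
to $e$. Some primitive character $c\colon\T^m\to\Sph^1$ vanishes on both $S_0$ and $S_1$.
We fix a splitting $\T^m=\Sph^1\times\T^{m-1}$ with first coordinate $c$, and let $\Omega$
be the corresponding group \eqref{eq Omega}. From now on, $\varphi$ and $\psi$ denote
representatives of elements of $\Omega$ of the kind described there.

As in the equivariant cut and paste of polar manifolds \cite{GZ,Gozzi}, we first make the
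metric a product near the cut. A segment joining interior points of $e$ and $e'$ divides
$P$ into two parts $P_\pm$. Its preimage in $N$ has an invariant neighborhood
\[
\T^m\times\Sph^2\times(-2,2)\ni(x,y,t),
\]
on which $\T^m$ acts by translations, $S$ rotates $\Sph^2$, and conjugation acts by
inversion on $\T^m$ and by a reflection on $\Sph^2$. By averaging, we find a
$\T\rtimes\ZZ_2$-invariant metric on $N$ which equals $h+g_{\Sph^2}+dt^2$ for $|t|\leq1$,
where $h$ is flat and $g_{\Sph^2}$ is round. At a real point of a regular orbit,
conjugation acts as $-1$ along the orbit and fixes a complementary surface. This surface
is therefore orthogonal to the orbits, and its translates integrate the horizontal
distribution.

Consider the open sets
\[
N_-=\pi^{-1}(P_-)\cup\{|t|<1\},\qquad N_+=\pi^{-1}(P_+)\cup\{|t|<1\},
\]
where $t\leq 0$ over $P_-$. We define $N_\varphi$ by identifying $(x,y,t)\in N_-$ with
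$(\varphi(x),y,t)\in N_+$, for $|t|<1$. The gluing map preserves each orbit, so the orbits
define a foliation of $N_\varphi$. Choose a smooth path of metrics $h_t$ on $\T^m$ with
$h_t=h$ for $t\leq-\frac12$ and $h_t=\varphi^*h$ for $t\geq\frac12$. On the overlap we use
the metric
\begin{equation}\label{eq metric}
h_t+g_{\Sph^2}+dt^2,
\end{equation}
written in the coordinates of $N_-$. Elsewhere we keep the metric of $N$.

\begin{prop}\label{prop example}
The manifold $N_\varphi$ is diffeomorphic to $N$. Its foliation is a polar A-foliation
and satisfies part (a) of Theorem~\ref{THM polar}.
\end{prop}

\begin{proof}
A smooth pseudo-isotopy from the identity to $\varphi$, multiplied by $\Sph^2$ and placed
in the overlap, gives a diffeomorphism between $N$ and $N_\varphi$.

With the metric \eqref{eq metric}, the overlap is a Riemannian product of two foliated
manifolds. One is $\T^m\times(-1,1)$, foliated by the level sets of the distance function
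$t$. The other is $\Sph^2$, foliated by parallels. On the overlap the foliation is
therefore singular Riemannian, and its horizontal distribution is tangent to the surfaces
$\{x\}\times(\text{meridian})\times(-1,1)$. Outside $\{|t|\leq\frac12\}$ nothing has
changed. Both conditions are local, so we have a singular Riemannian foliation of
$N_\varphi$ whose horizontal distribution is integrable on the regular part. Such a
foliation is polar \cite{Alexandrino}.

The quotient metric does not depend on $h_t$, so the leaf space is isometric to $N/\T$.
The weights are unchanged since $\varphi$ acts trivially on $\pi_1(\T^m)$. Every leaf lies
in one of the saturated open sets $N_\pm$, which are also open subsets of $N$.
\end{proof}

To reach higher codimension we take products. Let $Y$ be a point if $q=2$. If $q\geq3$,
let $Y=\Sph^{q-1}$, foliated by the orbits of a circle rotating one coordinate plane. We
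put
\[
M=N\times Y,\qquad M_\varphi=N_\varphi\times Y.
\]
The product foliation of $M_\varphi$ is polar of codimension $q$, and it again satisfies
part (a) of Theorem~\ref{THM polar}. When $q\geq3$ the dimension of the leaves has gone up
by one, which accounts for the bound $n\geq8$ in that theorem.

\section{Distinguishing the examples}\label{sec invariant}

We will recover the class $[\varphi]\in\Omega$ from the leaves over the side $e$. The
first lemma is an instance of the product formula for pseudo-isotopies (see
\cite{Hatcher}), for which we give a direct proof.

\begin{lem}\label{lem sliding}
Let $a$ be a homeomorphism of $\T^r$, $r\geq5$, homotopic to the identity. Then the
homeomorphism $A=a\times\id$ of $\T^r\times\Sph^1$ is isotopic to the identity.
\end{lem}

\begin{proof}
Theorem~\ref{thm rigidity} turns a homotopy into a topological pseudo-isotopy from the
identity to $a$. Extend it to a homeomorphism $F_0$ of $\T^r\times\RR$ which is the
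identity over $(-\infty,0]$ and equals $A$ over $[1,\infty)$. Let $F_s$ be its translate
whose transition takes place over $[s,s+1]$. We identify $\Sph^1$ with $\RR/6\ZZ$.

For $0\leq s\leq3$, the map $G_s=F_0F_s^{-1}$ is the identity outside $[0,4]$. Restricted
to $[0,6]$, it defines a homeomorphism of $\T^r\times\Sph^1$. For $3\leq s\leq 6$, the map
$H_s=AF_3^{-1}F_s$ equals $A$ outside $[3,7]$. Restricted to $[2,8]$, it also defines such
a homeomorphism. Over the arcs $[0,1]$, $[1,3]$, $[3,4]$ and $[4,6]$, both $G_3$ and $H_6$
are given by $F_0$, $A$, $AF_3^{-1}$ and $\id$, respectively. Since $G_0=\id$ and $H_3=A$,
the two families combine to the required isotopy.
\end{proof}

Let $X_\varphi\subset N_\varphi$ be the preimage of the closed side $e$. It is obtained
from $\T^m\times[0,1]$ by collapsing the left end by $p_0$ and the right end by
$p_1\circ\varphi$, where $p_i\colon\T^m\to\T^m/S_i$ is the projection. A foliated
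homeomorphism need not respect these two circle fibrations, but it does so approximately
near the ends. We exploit this by the classical device of passing to large finite covers.

\begin{prop}\label{prop key}
Let $f\colon X_\varphi\to X_\psi$ be continuous. Suppose that $f$ maps each end leaf
homeomorphically onto the corresponding end leaf, and that it maps each interior leaf
homeomorphically onto an interior leaf, inducing the identity of $\pi_1(\T^m)$. Then
$[\varphi]=[\psi]$.
\end{prop}

\begin{proof}
The group $\Homeo(\T^m)$ is locally contractible \cite{EK}. Fix $\epsilon>0$ such that
every homeomorphism $2\epsilon$-close to the identity is isotopic to it.

On the interior leaves, $f$ is a continuous family $f_s\in\Homeo(\T^m)$, $0<s<1$. Let
$a_i$ be the restriction of $f$ to the end leaf $\T^m/S_i$. By continuity of $f$ we have,
uniformly on $\T^m$,
\[
p_0f_s\to a_0p_0\quad(s\to0),\qquad\quad p_1\psi f_s\varphi^{-1}\to a_1p_1\quad(s\to1).
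\]
In particular $a_i$ acts trivially on the fundamental group, and so is homotopic to the
identity. Choose splittings $\T^m=(\T^m/S_i)\times S_i$ and put $A_i=a_i\times\id$. Then
$p_iA_i=a_ip_i$, and $A_i$ is isotopic to the identity by Lemma~\ref{lem sliding}, because
$m-1\geq5$. For $s$ close to $0$ and $s'$ close to $1$, define
\[
b_0=f_sA_0^{-1},\qquad b_1=\psi f_{s'}\varphi^{-1}A_1^{-1}.
\]
Since $f_s$ and $f_{s'}$ are isotopic,
\begin{equation}\label{eq relation}
[\psi][b_0]=[b_1][\varphi]\quad\text{in }\pi_0\Homeo(\T^m).
\end{equation}
Moreover $p_ib_i$ is as close to $p_i$ as we wish. The character $c$ factors through both
$p_0$ and $p_1$, so we may assume that $cb_0$ and $cb_1$ are $\epsilon$-close to $c$.

A homeomorphism $g$ of $\Sph^1\times\T^{m-1}$ homotopic to the identity can be written as
\[
g(\theta,x)=\big(\theta+u(\theta,x),\;x+w(\theta,x)\big),
\]
with continuous functions $u\colon\T^m\to\RR$ and $w\colon\T^m\to\RR^{m-1}$. Its lift
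through the covering $(\theta,x)\mapsto(\theta,dx)$ is
\[
g^{(d)}(\theta,x)=\big(\theta+u(\theta,dx),\;x+\tfrac1d\,w(\theta,dx)\big).
\]
Lifts are unique up to translations, and isotopies lift. Therefore $g\mapsto g^{(d)}$
induces an endomorphism of the group of isotopy classes of such homeomorphisms.

For $g=b_i$ we can take $|u|<\epsilon$. Hence, for large $d$, the lift $b_i^{(d)}$ is
$2\epsilon$-close to the identity and thus isotopic to it. By \eqref{eq relation} we get
$[\varphi^{(d)}]=[\psi^{(d)}]$ for all large $d$.

On the other hand, $\varphi$ is supported in $\Sph^1\times\DD^{m-1}$. Up to a translation,
$\varphi^{(d)}$ is thus a product of $d^{m-1}$ copies of $\varphi$, supported in disjoint
thinner solid tori. Each copy is isotopic to $\varphi$, because any two
orientation-preserving embeddings of $\DD^{m-1}$ in $\T^{m-1}$ are isotopic. As $\Omega$
has exponent two, $[\varphi^{(d)}]=[\varphi]$ for odd $d$. The same holds for $\psi$, and
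the claim follows.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{THM polar}.}
Part (a) holds for every $M_\varphi$ by Section~\ref{sec examples}. Fix a point leaf
$y_0\in Y$, and identify $X_\varphi$ with the saturated subset $X_\varphi\times\{y_0\}$ of
$M_\varphi$.

We first show that (c) holds whenever $[\varphi]\neq1$. Suppose that the leaves are the
orbits of a continuous action of a compact connected Lie group $G$. If a homogeneous space
$G/H$ is a torus, then the commutator subgroup $G'$ acts trivially on it. Indeed, $G/H$
fibers over the torus $G/G'H$, and the fiber is a closed aspherical manifold with finite
fundamental group, i.e., a point. So we may assume that $G$ is a torus.

The stabilizer of a point of $X_\varphi$ is determined by the map which its orbit map
induces on fundamental groups. For points on interior leaves this map
$\pi_1(G)\to\pi_1(\T^m)$ is constant, by continuity. It defines an epimorphism
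$G\to\T^m$, and the action on $X_\varphi$ factors through an action of $\T^m$ which is
simply transitive on the interior leaves. By the same reasoning, the stabilizers on the
two end leaves are $S_0$ and $S_1$. Let $\gamma(s)=[x_0,s]\in X_\varphi$ for a fixed $x_0$.
Then
\[
X_{\id}\to X_\varphi,\qquad [x,s]\mapsto x\cdot\gamma(s),
\]
satisfies the hypotheses of Proposition~\ref{prop key}, and hence $[\varphi]=1$.

We turn to (b). The \textit{strata} of $M_\varphi$ are the components of the unions of
leaves of a given dimension. They are indexed by a finite set which does not depend on
$\varphi$. Likewise, the fundamental groups of the regular leaves are all identified with
one lattice $\Lambda$. A foliated homeomorphism $M_\varphi\to M_\psi$ permutes the strata,
and it induces an automorphism of $\Lambda$ which permutes the weights up to sign. The
weights generate $\Lambda$. Thus the permutation and the automorphism together define an
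element of a fixed finite group $\Gamma$, compatibly with composition.

If this element is trivial, we restrict the homeomorphism to $X_\varphi$ and project to
$N_\psi$. The result is a map $X_\varphi\to X_\psi$ as in Proposition~\ref{prop key}, so
that $[\varphi]=[\psi]$. It follows that at most $|\Gamma|$ elements of $\Omega$ give any
one foliated homeomorphism type. Since $\Omega$ is infinite, the proof is complete.
\qed

\section{Classification in codimension two}\label{sec classification}

The two implications of Theorem~\ref{THM classification} are Propositions
\ref{prop homeo} and~\ref{prop smoothings}.

\begin{prop}\label{prop homeo}
Let $n\geq5$. A closed simply-connected $(n+2)$-manifold $M$ with an A-foliation of
codimension two is homeomorphic to the $\T^n$-manifold $N$ with the same weights.
\end{prop}

\begin{proof}
The manifold $N$ exists by Section~\ref{sec prelim}. Choose a closed disc $D$ in the
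interior of $P$, and disjoint arcs $\delta_i$ joining $\partial D$ transversally to an
interior point of the $i$-th side. They cut the closure of $P-D$ into sectors $\sigma_i$,
each containing one vertex. For $B\subset P$, write $M_B$ and $N_B$ for its preimages.

By Lemma~\ref{lem local}, vector fields on $P$ which are tangent to the sides lift to $M$.
Their flows shrink $\delta_i$ towards its endpoint and $\sigma_i$ towards its vertex.
Hence
\[
M_{\delta_i}\cong L_i\times\DD^2,\qquad M_{\sigma_i}\cong L_{i,i+1}\times\DD^2\times\DD^2,
\]
where the leaves $L_i$ and $L_{i,i+1}$ are aspherical, with fundamental groups
$\Lambda/\langle v_i\rangle$ and $\Lambda/\langle v_i,v_{i+1}\rangle$. The same holds in
$N$, where the leaves are standard tori.

By Theorem~\ref{thm rigidity} there is a homeomorphism $L\to\T^n$ inducing the identity of
$\Lambda$. Both manifolds are trivial bundles over $D$, so we get a homeomorphism
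$M_D\to N_D$ over $D$. We extend it first over the arcs and then over the sectors.

Let $B$ be the next arc or sector. We already have a homeomorphism
$\partial M_B\to\partial N_B$ which induces the identity of $\Lambda$ on a regular leaf.
This leaf carries the fundamental group of $\partial M_B$: for an arc it is the whole
boundary, and for a sector the boundary is $L\times[0,1]$ with two pieces $M_{\delta_i}$
attached. Furthermore, $M_B$ and $N_B$ are aspherical and their fundamental groups are the
same quotient of $\Lambda$. Therefore the homeomorphism of the boundaries extends to a
homotopy equivalence $M_B\to N_B$. As $N_B$ is the product of a torus and a disc,
Theorem~\ref{thm rigidity} replaces this extension by a homeomorphism.
\end{proof}

\begin{prop}\label{prop smoothings}
Let $n\geq6$, and let $N^{n+2}$ be a closed simply-connected manifold with an effective
smooth $\T^n$-action. Every smooth structure $\Theta$ on the topological manifold $N$ is
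concordant to one in which the orbits form a singular Riemannian foliation for some
metric.
\end{prop}

\begin{proof}
We call the original structure standard. We change $\Theta$ by concordances over the
vertices, then over the sides, and then over the interior of $P$.

\smallskip
\noindent\textit{Step 1: vertices.}
We claim that the inclusion of any orbit in $N$ is null-homotopic. Let $\T^k$ act on $N$
through the weights, so that its $i$-th circle fixes some point $x_i$. Moving $x$ to $x_1$
deforms the orbit map $t\mapsto t\cdot x$ into $t\mapsto(1,t_2,\dots,t_k)\cdot x_1$.
Moving $x_1$ to $x_2$ then removes the dependence on $t_2$, and after $k$ steps the map is
constant. The stabilizers in $\T^k$ are connected, so the projection of $\T^k$ onto an
orbit has a section. This proves the claim.

Let $V$ be the union of the orbits over the vertices. By the claim and
Theorem~\ref{thm smoothing}(b), the restriction of $\Theta$ to a tube around $V$ is
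concordant to the standard structure. By Theorem~\ref{thm smoothing}(a) we may assume that
$\Theta$ is standard near $V$.

\smallskip
\noindent\textit{Step 2: sides.}
The preimages of the open sides have disjoint invariant tubular neighborhoods in $N-V$,
of the form
\[
\T^{n-1}\times\RR\times\CC\ni(x,s,z).
\]
We take them thin enough that $\Theta$ is standard where $|s|$ is large, and that the
parts where $s$ is bounded stay away from $V$. By Theorem~\ref{thm smoothing}(c), on each
of them $\Theta$ is concordant to $E\times\CC$, where $E$ is a smooth structure on
$\T^{n-1}\times\RR$ which is standard for large $|s|$. Since $n-1\geq5$,
Lemma~\ref{lem sliced} allows us to take $E$ sliced over $\RR$.

These concordances are constant for large $|s|$. Together with the constant concordance
near $V$, they give a concordance on a neighborhood of $\pi^{-1}(\partial P)$, which we
extend by Theorem~\ref{thm smoothing}(a). Now $\Theta$ is standard near $V$, and it equals
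$E\times\CC$ near the preimage of each open side.

\smallskip
\noindent\textit{Step 3: interior.}
The regular part is $\T^n\times\operatorname{int}P$, with
$\operatorname{int}P\cong\RR^2$. Near the sides, $\pi$ is the map $(s,|z|)$. By the
previous steps, $\Theta$ is therefore sliced outside a compact subset of
$\operatorname{int}P$. By Lemma~\ref{lem sliced}, with $j=2$, we may assume that it is
sliced over all of $\operatorname{int}P$.

\smallskip
\noindent\textit{Step 4: the metric.}
The orbit decomposition now has three smooth local models. Near $V$ it is given by a
smooth action. Near a side it is the product of the fibers of $E\to\RR$ with the circles
of $\CC$. Over the interior it consists of the fibers of a submersion. In each model the
tangent spaces to the leaves are spanned by smooth vector fields.

Choose $R$ such that each $E$ is standard for $|s|\geq R$. Take an invariant metric $g_0$
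for the standard structure which is a product $h+ds^2+|dz|^2$ where $|s|\leq R+2$ and
$|z|$ is small. On $E$ choose a metric $g_E$ which makes $s$ a Riemannian submersion and
equals $h+ds^2$ for $|s|\geq R+1$. Replacing $g_0$ by $g_E+|dz|^2$ gives a $\Theta$-smooth
metric near $\pi^{-1}(\partial P)$. On the regular part of this neighborhood, $\pi$ is a
Riemannian submersion for the quotient metric of $g_0$. Extend the horizontal distribution
and the metric along the fibers over the rest of the interior by a partition of unity, and
lift the quotient metric horizontally.

Every point now has a neighborhood in which the leaves are the orbits of an isometric
action, the fibers of a Riemannian submersion, or a Riemannian product of the two. Hence a
geodesic orthogonal to one leaf stays orthogonal to all leaves.
\end{proof}

\begin{rem}\label{rem five}
Steps 3 and 4 only require $n\geq5$. Thus, for $n\geq5$ and any homotopy sphere
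$\Sigma^{n+2}$, the manifold $N\#\Sigma$ has an A-foliation of codimension two, because
its smooth structure is standard outside a ball in the regular part. Concretely, Cerf's
theorem represents $\Sigma$ by a loop of diffeomorphisms of $\DD^n$ fixing a neighborhood
of the boundary. One removes a tube $\T^n\times\DD^2$ around a regular orbit and glues it
back using this loop.
\end{rem}

\section{Applications to exotic smooth structures}\label{sec applications}

We now exhibit manifolds on which the foliations of Section~\ref{sec classification}
cannot be replaced by any action.

\medskip
\noindent\textit{Proof of the Corollary.}
Let $N=Z_P$, where $P$ is an $n$-gon, so that the weights form a basis of $\ZZ^n$. For
$n\geq 5$, every sum $N\#\Sigma$ with a homotopy sphere carries an A-foliation of
codimension two, by Remark~\ref{rem five}.

For part (a) let $n=5$. Then $N=\#_5(\Sph^3\times\Sph^4)$ by \cite{McGavran}. Suppose that
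$N\#\Sigma^7$ has an effective smooth $\T^5$-action. Since $b_2=0$, the orbit space is a
pentagon and the weights form a basis. Hence $N\#\Sigma^7$ is diffeomorphic to $N$.

Now $N$ bounds the boundary connected sum $W$ of five copies of $\Sph^3\times\DD^5$, and
$N\#\Sigma^7$ bounds the boundary connected sum of $W$ with the $E_8$ plumbing. Gluing
these two parallelizable manifolds gives a closed $2$-connected, hence spin, $8$-manifold
of signature $\pm8$. Its class $p_1$ vanishes on both halves, so $p_1^2=0$. The signature
is then $7p_2/45$, and the $\hat A$-genus is $-p_2/1440=\mp1/28$. This contradicts the
integrality of the $\hat A$-genus of a spin manifold.

For part (b) let $n+2=8k+1$ or $8k+2$. By \cite{CG}, every closed simply-connected
manifold with a smooth torus action of cohomogeneity two has a metric of positive Ricci
curvature. By \cite{Hitchin}, the $\alpha$-invariant vanishes on spin manifolds of positive
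scalar curvature, and in these dimensions there is a homotopy sphere $\Sigma$ with
$\alpha(\Sigma)\neq0$. The manifold $N$ is $2$-connected, so it is spin and $\alpha(N)=0$.
Therefore $\alpha(N\#\Sigma)\neq0$. It follows that $N\#\Sigma$ admits no metric of
positive scalar curvature, and hence no smooth torus action of cohomogeneity two.
\qed

\begin{thebibliography}{BKKT24}

\bibitem[Ale06]{Alexandrino} M. M. Alexandrino, \textit{Proofs of conjectures about
singular Riemannian foliations}, Geom. Dedicata 119 (2006), 219--234.

\bibitem[BKKT24]{BKKT} M. Bustamante, M. Krannich, A. Kupers and B. Tshishiku,
\textit{Mapping class groups of exotic tori and actions by $\mathrm{SL}_d(\ZZ)$}, Trans.
Amer. Math. Soc. Ser. B 11 (2024), 1316--1349.

\bibitem[BL74]{BL} D. Burghelea and R. Lashof, \textit{The homotopy type of the space of
diffeomorphisms I, II}, Trans. Amer. Math. Soc. 196 (1974), 1--50.

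\bibitem[BP15]{BP} V. M. Buchstaber and T. E. Panov, \textit{Toric Topology}, Math.
Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem[Cer70]{Cerf} J. Cerf, \textit{La stratification naturelle des espaces de
fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ.
Math. IH\'ES 39 (1970), 5--173.

\bibitem[CG20]{CG} D. Corro and F. Galaz-Garc\'ia, \textit{Positive Ricci curvature on
simply-connected manifolds with cohomogeneity-two torus actions}, Proc. Amer. Math. Soc.
148 (2020), 3087--3097.

\bibitem[Cor19]{Corro} D. Corro, \textit{A-foliations of codimension two on compact
simply-connected manifolds}, arXiv:1903.07191.

\bibitem[EK71]{EK} R. D. Edwards and R. C. Kirby, \textit{Deformations of spaces of
imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[FW18]{FW} F. T. Farrell and X. Wu, \textit{Riemannian foliation with exotic tori
as leaves}, arXiv:1809.09000.

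\bibitem[Ge14]{Ge} J. Ge, \textit{Isoparametric foliations, diffeomorphism groups and
exotic smooth structures}, arXiv:1404.6194.

\bibitem[Goz15]{Gozzi} F. J. Gozzi, \textit{Low dimensional polar actions}, Geom. Dedicata
175 (2015), 219--247.

\bibitem[GR15]{GGR} F. Galaz-Garc\'ia and M. Radeschi, \textit{Singular Riemannian
foliations and applications to positive and non-negative curvature}, J. Topol. 8 (2015),
603--620.

\bibitem[GZ12]{GZ} K. Grove and W. Ziller, \textit{Polar manifolds and actions}, J. Fixed
Point Theory Appl. 11 (2012), 279--313.

\bibitem[Hat78]{Hatcher} A. E. Hatcher, \textit{Concordance spaces, higher
simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. 32, Part 1, Amer.
Math. Soc., 1978, 3--21.

\bibitem[Hit74]{Hitchin} N. Hitchin, \textit{Harmonic spinors}, Adv. Math. 14 (1974),
1--55.

\bibitem[HS76]{HS} W. C. Hsiang and R. W. Sharpe, \textit{Parametrized surgery and
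isotopy}, Pacific J. Math. 67 (1976), 401--459.

\bibitem[HW73]{HW} A. Hatcher and J. Wagoner, \textit{Pseudo-isotopies of compact
manifolds}, Ast\'erisque 6, 1973.

\bibitem[KMP74]{KMP} S. K. Kim, D. McGavran and J. Pak, \textit{Torus group actions on
simply connected manifolds}, Pacific J. Math. 53 (1974), 435--444.

\bibitem[KS77]{KS} R. C. Kirby and L. C. Siebenmann, \textit{Foundational Essays on
Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Stud. 88, Princeton
Univ. Press, 1977.

\bibitem[MC26]{MC} May-Custodio, \textit{Coxeter polar foliations}, arXiv:2612.33331.

\bibitem[McG79]{McGavran} D. McGavran, \textit{Adjacent connected sums and torus actions},
Trans. Amer. Math. Soc. 251 (1979), 235--254.

\bibitem[MR19]{MR} R. A. E. Mendes and M. Radeschi, \textit{A slice theorem for singular
Riemannian foliations}, Trans. Amer. Math. Soc. 371 (2019), 4931--4949.

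\bibitem[Oh83]{Oh} H. S. Oh, \textit{Toral actions on $5$-manifolds}, Trans. Amer. Math.
Soc. 278 (1983), 233--252.

\end{thebibliography}

\end{document}
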